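\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}
\usepackage[margin=1.14in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sa}{\mathrm{sa}}
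\newcommand{\dec}{\mathrm{dec}}
\newcommand{\trn}{\operatorname{tr}_n}
\newcommand{\hW}{\widehat W}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{Free Limits of Matrix Control Problems without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-$n$ limit of non-convex stochastic control problems for tuples of $n\times n$ matrices, with GUE noise and common noise, when the control depends stably on the GUE noise. The limit is a free control problem over the filtration of a free Brownian motion. Stability is automatic when the control is averaged over many agents who observe the noise with small independent errors, and for these problems we obtain convergence with no restriction on the policies. The proof rests on a resampling theorem. Matrix-valued Gaussian polynomials of bounded degree, with arbitrary coefficients, are generated by the GUE matrices, deterministic matrices, and pieces that can be replaced by independent copies without changing the limiting joint law.
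\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Gangbo, Jekel, Nam and Palmer \cite{GJNP1} introduced stochastic control problems for tuples of operators driven by a free Brownian motion and a classical common noise. They proposed these as large-$n$ limits of control problems for matrices, and in \cite{GJNP2} they proved convergence for convex costs. The non-convex case is tied to a central problem of free entropy theory. By the Bou\'e--Dupuis formula \cite{BD}, the free energy of a multimatrix model is the value of such a control problem. Convergence for all costs would therefore complete the large deviation theory of Biane, Capitaine and Guionnet \cite{BCG}, where progress has largely depended on convexity (see for instance \cite{Dab}).

Recent work shows that the non-convex case is delicate. The microstates and non-microstates free entropies can be finite and different \cite{OpenAI,Jek2}, so the upper bound of \cite{BCG} is not sharp. Jekel \cite{Jek1} describes the limit of the free energy along an ultrafilter, using a filtration built from the random matrices themselves. He also singles out a candidate that does not involve the ultrafilter, namely the control problem over the filtration generated by a free Brownian motion.

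The difficulty is that a controller in dimension $n$ has many options with no free counterpart. It can transpose a matrix, apply a function entry by entry, or contract the noise with an arbitrary tensor chosen separately for each $n$. We show that none of these options helps, as long as the policy is stable under a small resampling of the noise. This is noise stability in the sense of \cite{BKS}, and it covers polynomials of bounded degree and Lipschitz feedback laws.

Questions of this kind have been studied for spin glasses, where stable algorithms are used as a model of efficient computation \cite{GJW}. Huang and Sellke \cite{HS} found the exact threshold for Lipschitz algorithms in mixed even $p$-spin models. Sellke \cite{Sel} reduced low-degree algorithms to Lipschitz ones for pure spherical models, and Montanari and Wein \cite{MW} reduced low-degree estimators to message passing for rank-one estimation. Those arguments use the structure of a particular objective. Our result holds for all costs at once, and the threshold is a quantity from free probability.

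\subsection{Control problems in the multimatrix and free settings}\label{sec:setup}

Fix $d\ge1$, $T>0$ and $\beta_C,\beta_F\ge0$. Let $\hW^n$ be a $d$-tuple of independent GUE Brownian motions, with $\bE\trn(\hW^{n,j}_t)^2=t$ for the normalized trace $\trn$. Let $W^0$ be an independent real Brownian motion. A \emph{policy} is a process $\alpha$ in $M_n(\bC)^d_{\sa}$ that is progressively measurable for these two noises. It drives the state
\begin{equation}\label{eq:state}
X_t=x_0^n+\int_0^t\alpha_s\,ds+\beta_C\,W^0_t\,\mathbf 1+\beta_F\,\hW^n_t .
\end{equation}
The running cost $L(X,\alpha)$ and terminal cost $g(X)$ are Lipschitz for the normalized trace norm and continuous under convergence in non-commutative law (Definition \ref{def:cost}). This is the type of regularity used in \cite{GJNP2}. No convexity is assumed, in either variable.

Let $P_k$ be the projection onto the $k$th Wiener chaos of $\hW^n$, with $W^0$ held fixed. A \emph{weight} is a nondecreasing sequence $\theta=(\theta_k)_{k\ge0}$ in $(0,\infty]$ with $\theta_0<\infty$. It is \emph{coercive} if $\theta_k\to\infty$. With $\norm{Z}_2^2=\sum_j\bE\trn(Z_j^*Z_j)$ and $\infty\cdot0=0$, put $\norm{Z}_\theta^2=\sum_k\theta_k\norm{P_kZ}_2^2$ and
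\begin{equation}\label{eq:cost}
\cJ^\theta_n(\alpha)=\bE\Big[\int_0^TL(X_t,\alpha_t)\,dt+g(X_T)\Big]+\int_0^T\norm{\alpha_t}_\theta^2\,dt,
\qquad V_n^\theta(x_0^n)=\inf_\alpha\cJ_n^\theta(\alpha).
\end{equation}
The constant weight $\theta_k=c$ gives the usual quadratic cost, and we then write $\cJ_n^c$ and $V_n^c$. The weight equal to $c$ for $k\le K$ and to $\infty$ for $k>K$ restricts that problem to policies of degree at most $K$. The weight $c+\varepsilon k$ adds a Sobolev penalty.

For the free problem, let $\cB$ be a tracial $\mathrm W^*$-algebra and $x_0\in\cB^d_{\sa}$. Let $S$ be a $d$-tuple of free Brownian motions, free from $\cB$, and set $\cA_t=\mathrm W^*(\cB,S_s:s\le t)$. A free policy is a square-integrable process $\alpha_t\in L^2(\cA_t)^d_{\sa}$, progressively measurable for $W^0$. Replacing $\hW^n$ by $S$, and $P_k$ by the free chaos projections of \S\ref{sec:freechaos}, turns \eqref{eq:state} and \eqref{eq:cost} into the definition of a value $V^\theta_\cB(x_0)$. Thus $V^c_\cB$ is the problem of \cite{GJNP1} with the filtration fixed to be the Brownian one. For a non-commutative law $\lambda$, define
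\[
V^\theta(\lambda)=\inf\big\{V^\theta_\cB(x_0):\cB\text{ is Connes-embeddable and }x_0\in\cB^d_{\sa}\text{ has law }\lambda\big\}.
\]

\subsection{Overview of results and organization}

Suppose that the $x_0^n$ are bounded in operator norm and converge in law to $\lambda$. Our main result, Theorem \ref{thm:main}, states that for every coercive weight and every free ultrafilter $\cU$,
\[
\lim_{n\to\cU}V_n^\theta(x_0^n)=V^\theta_{\cB_\cU}(x_0),\qquad \cB_\cU=\prod_{n\to\cU}M_n(\bC),\quad x_0=(x_0^n)_n .
\]
If $\lambda$ generates an amenable algebra, for example if $x_0^n=0$, then the full sequence converges to $V^\theta(\lambda)$. Theorem \ref{thm:stable} removes the weight. Starting from $0$, the best limiting cost among noise-stable policies is exactly $V^c_\bC(0)$, the value over the bare free Brownian filtration. Any sequence of policies that does better must send a definite amount of its $L^2$ mass to infinite degree.

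In one natural model stability is not an assumption. Suppose that the control is the average of the controls of $N$ agents, each of whom sees $\hW^n$ through an independent noisy signal and may use any policy. Corollary \ref{cor:agents} shows that, for amenable initial data, the optimal cost converges as $n,N\to\infty$, however small the observation noise is.

We do not prove that $V_n^c$ converges for a single controller with exact information and no restriction on the policy. The large deviation principle for several GUE matrices is therefore not settled here. What we obtain is the exact part of that variational problem which stable policies can reach.

The main tool is Theorem \ref{thm:resample}. We split each matrix-valued Wiener chaos into the span of products of lower chaoses and its orthogonal complement, whose elements we call \emph{primitive}. In degree one, we split off the GUE increments multiplied by deterministic matrices. We then prove that all primitive elements can be evaluated on an independent copy of the noise without changing their limiting joint law with the GUE increments. After freezing that copy, a policy becomes a non-commutative polynomial with deterministic coefficients.

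Several ideas in this argument come from elsewhere. That small contractions force Gaussian behavior is the mechanism of the fourth moment theorem \cite{NuP}, which has a free version \cite{KNPS}. Our interpolation is the smart path method \cite{NP}. The splitting into structured and orthogonal parts follows the dual function method of additive combinatorics \cite{Gow}, and ultraproducts of random matrix algebras are used as in \cite{Jek1}. Comparisons with free models are known for Gaussian matrices under a smallness condition on the covariance \cite{BBvH}, and norm bounds for matrix chaos are given in \cite{BLNvH}. We impose no condition on the coefficients beyond a second moment bound.

In \S\ref{sec:prelim} we collect background. The resampling theorem is proved in \S\ref{sec:resample} and applied to the value functions in \S\ref{sec:value}. Section \ref{sec:examples} contains the examples, and Appendix \ref{app} recalls an $L^p$ estimate.

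\section{Preliminaries}\label{sec:prelim}

\subsection{Non-commutative laws and cost functions}

For a tuple $x$ in a tracial $\mathrm W^*$-algebra $(\cA,\tau)$, put $\norm{x}_p^p=\sum_j\tau(|x_j|^p)$. The \emph{law} of a bounded self-adjoint $m$-tuple is the functional $q\mapsto\tau(q(x))$ on non-commutative polynomials. The laws of $m$-tuples with operator norms at most $r$ form a weak-$*$ compact set $\Sigma_{m,r}$. An algebra is \emph{Connes-embeddable} if each finite self-adjoint tuple in it is a limit in law of tuples of $n\times n$ matrices, with the same norm bounds, as $n\to\infty$. A finitely generated algebra with this property embeds into $\cB_\cU$ for every $\cU$, and $\cB_\cU$ itself has the property.

\begin{definition}\label{def:cost}
A \emph{cost function} in $m$ variables assigns a real number $F(x)$ to each $x\in L^1(\cA)^m_{\sa}$, for each tracial $\mathrm W^*$-algebra $\cA$, in such a way that:
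\begin{itemize}
\item[(a)] for bounded $x$, the number $F(x)$ depends only on the law of $x$, continuously on each $\Sigma_{m,r}$;
\item[(b)] $|F(x)-F(y)|\le\kappa\norm{x-y}_1$ for a constant $\kappa$ independent of $\cA$.
\end{itemize}
\end{definition}

Real Lipschitz functions of finitely many traces of products of resolvents are examples. The class is closed under sums and under affine substitutions with scalar coefficients. Throughout, $L$ and $g$ are cost functions.

\subsection{Wiener chaos with matrix coefficients}\label{sec:chaos}

We use \cite{Jan,NP} for standard facts on Wiener chaos. Write $G$ for the path $\hW^n$, viewed as an isonormal Gaussian process. Let $\Omega$ carry, for each $n$, independent copies $G,\widetilde G,G',G_1,G_2,\dots$ of it. For a random matrix $y$, put $\norm{y}_p^p=\bE\trn|y|^p$. The projections $P_k$, $P_{\le k}$ and $P_{>k}=1-P_{\le k}$ act on the variable $G$, the other variables being fixed. So does
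\[
T_\rho=\sum_k\rho^kP_k,\qquad T_\rho y(G)=\bE\big[y(\rho G+\sqrt{1-\rho^2}\,G')\mid G\big],\qquad 0\le\rho\le1.
\]
An element of the $k$th chaos is a multiple integral $I_k(f)$, with a matrix-valued symmetric kernel $f$.

For $y$ independent of $G'$, let $\nabla y=\frac{d}{ds}y(G+sG')|_{s=0}$ in the Sobolev sense. Then $\norm{\nabla y}_2^2=\sum_kk\norm{P_ky}_2^2$, so that
\begin{equation}\label{eq:poincare}
\norm{y-T_\rho y}_2^2\le(1-\rho)\norm{\nabla y}_2^2.
\end{equation}
If $R$ lies in the $k$th chaos and $k\ge1$, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\bE\trn(Ry)=\tfrac1k\,\bE\trn(\nabla R\,\nabla y).
\end{equation}

\begin{lemma}\label{lem:Lp}
For $2\le p<\infty$ there is $C_p$, independent of $n$, such that $\norm{P_ky}_p\le C_p^k\norm{y}_p$.
\end{lemma}

This is Pisier's argument \cite{Pis}, recalled in Appendix \ref{app}. Call a sequence $(y^n)$ \emph{regular} if $\sup_n\norm{y^n}_p<\infty$ for all $p<\infty$. Sums, products, conditional expectations and the projections $P_k$ preserve regularity. So do the following three operations.
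\begin{itemize}
\item[(a)] If $y=I_k(f)$, its \emph{decoupled form} is the multilinear form $y^{\dec}=f(G_1,\dots,G_k)$. Up to a constant, it is the part of $y((G_1+\dots+G_k)/\sqrt k)$ that has degree one in each $G_i$.
\item[(b)] A multilinear form $\varphi(G_1,\dots,G_e)$, not necessarily symmetric, determines $I_e(\varphi)$. This is $e^{e/2}$ times its conditional expectation given $(G_1+\dots+G_e)/\sqrt e=G$, where $e$ is the degree.
\item[(c)] If $y=I_k(f)$, then $\nabla y$ is $2^{k/2}$ times the part of $y((G+G')/\sqrt2)$ of degree one in $G'$.
\end{itemize}

\subsection{Free chaos and asymptotic freeness}\label{sec:freechaos}

Let $\cA_T=\mathrm W^*(\cB,S)$ be as in \S\ref{sec:setup}. By a \emph{polynomial} we mean a non-commutative polynomial in finitely many components of the $S_t$, with coefficients in $\cB$. Its degree counts only the letters $S_t$. Let $P_{\le k}$ be the projection of $L^2(\cA_T)$ onto the closure of the polynomials of degree at most $k$, and let $P_k=P_{\le k}-P_{\le k-1}$.

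We need the following consequences of the Fock space description of $L^2(\cA_T)$ \cite{Shl}. The projection $P_k$ preserves each $L^2(\cA_t)$ and maps polynomials to polynomials of degree at most $k$. If $S'$ is a free copy of $S$ and $q$ is a polynomial, then
\begin{equation}\label{eq:freemehler}
\sum_k\rho^k\norm{P_kq}_2^2=\tau\big(q(S)^*\,q(\rho S+\sqrt{1-\rho^2}\,S')\big).
\end{equation}

\begin{lemma}\label{lem:AF}
Let $b^n$ be deterministic self-adjoint tuples, bounded in operator norm, that converge in law to $b$. Let $q$ be a tuple of self-adjoint polynomials and $F$ a cost function. Then
\[
\bE F\big(q(b^n,\hW^n)\big)\to F\big(q(b,S)\big),\qquad \norm{P_kq(b^n,\hW^n)}_2\to\norm{P_kq(b,S)}_2 .
\]
The same holds for limits along an ultrafilter.
\end{lemma}

\begin{proof}
By Voiculescu's asymptotic freeness theorem \cite[Theorem 5.4.5]{AGZ}, the joint law of $b^n$ and finitely many $\hW^n_t$ converges in probability to that of $b$ and the $S_t$. The operator norms of GUE matrices are bounded with probability tending to one, and bounded in every $L^p(\Omega)$. This gives the first claim. The matrix version of \eqref{eq:freemehler} is a polynomial in $\rho$ of bounded degree. It converges pointwise to \eqref{eq:freemehler}, so its coefficients converge. The last statement follows by passing to subsequences.
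\end{proof}

\subsection{Ultraproducts}

Fix a free ultrafilter $\cU$. Let $\cQ=\prod_{n\to\cU}L^\infty(\Omega;M_n(\bC))$ be the tracial ultraproduct, with trace $\tau=\lim_\cU\bE\trn$. It contains $\cB_\cU$. The space $L^2(\cQ)$ is the closure of $\cQ$ in the Hilbert space ultraproduct $\cH$ of the spaces $L^2(\Omega;M_n(\bC))$.

A regular sequence is approximated by its truncations in every $L^p$, uniformly in $n$. It therefore defines an element of $\bigcap_{p<\infty}L^p(\cQ)$, compatibly with products, traces and norms. By Lemma \ref{lem:Lp}, the operator $P_k$ on $\cH$ preserves $L^2(\cQ)$ and is bounded on $L^p(\cQ)$ for $2\le p<\infty$. If $y\in L^2(\cQ)$ is represented by self-adjoint matrices $y^n$, then $e^{\ii y}$ is represented by $e^{\ii y^n}$, because $y\mapsto e^{\ii y}$ is Lipschitz for $\norm{\cdot}_2$.

For a cost function $F$ and a self-adjoint tuple $y$ in $\cQ$, put $\mathbf F(y)=\lim_\cU\bE F(y^n)$, using bounded self-adjoint representatives. This is Lipschitz for $\norm{\cdot}_1$, so it extends to $L^1(\cQ)$.

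\begin{lemma}\label{lem:flat}
Let $y^n$ be self-adjoint tuples that are bounded in $L^2$, with class $y$ in $\cH$. Let $y^\flat$ be the orthogonal projection of $y$ onto $L^2(\cQ)$, and let $\phi_r(s)=\max(-r,\min(s,r))$. Then $(\phi_r(y^n))_n\to y^\flat$ weakly in $L^2(\cQ)$ as $r\to\infty$. Moreover,
\[
\lim_{n\to\cU}\bE F(y^n)=\mathbf F(y^\flat),\qquad P_k(y^\flat)=(P_ky)^\flat .
\]
\end{lemma}

\begin{proof}
We have $\norm{y^n-\phi_r(y^n)}_1\le\norm{y^n}_2^2/r$, and the truncations are bounded in $L^2$. Pairing with elements of $\cQ$ gives the weak convergence. The same estimate shows that the truncations are Cauchy in $L^1(\cQ)$. They therefore converge to $y^\flat$ in $L^1$, which gives the formula for $\mathbf F$. Finally, $P_k$ is self-adjoint and preserves $L^2(\cQ)$, so it commutes with the projection onto that space.
\end{proof}

\section{Resampling of matrix chaos}\label{sec:resample}

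\subsection{Decomposable and primitive elements}

Fix times $0=t_0<\dots<t_J=T$. Let $W^n_j=\hW^n_{t_j}-\hW^n_{t_{j-1}}$, and let $W_j\in\cQ^d$ be its class. The $dJ$ components of $W=(W_1,\dots,W_J)$ are semicircular, hence bounded. We call them \emph{increments}. Let $E_j$ be the conditional expectation that integrates out the increments of the path $G$ after time $t_j$.

Let $\cC_k^0\subset L^2(\cQ)$ consist of the classes of regular sequences that depend only on $G$ and lie in its $k$th chaos. Let $\cC_k$ be its closure. In particular $\cC_0=L^2(\cB_\cU)$.

\begin{definition}
The spaces of \emph{decomposable} elements are
\begin{align*}
\cD_1&=\overline{\operatorname{span}}\,\{awb: a,b\in\cB_\cU,\ w\text{ an increment}\},\\
\cD_k&=\overline{\operatorname{span}}\,\{P_k(AB):A\in\cC^0_e,\ B\in\cC^0_{k-e},\ 0<e<k\},\qquad k\ge2.
\end{align*}
The elements of $\cR_k=\cC_k\ominus\cD_k$ are \emph{primitive}.
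\end{definition}

These spaces are closed under adjoints. We always represent an element of $\cC_k$ by functions of $G$ in the $k$th chaos, self-adjoint if the element is. For example, the transpose of an increment $w$ of variance $t$ is primitive, since $\bE\trn(w^{\mathsf T}awb)=\frac tn\trn(a^{\mathsf T}b)$.

Let $\cN_j\subset\cQ$ be the von Neumann algebra generated by $\cB_\cU$, by $W_1,\dots,W_j$, and by the unitaries $e^{\ii R}$ with $R=R^*\in E_j\cR_k$ for some $k\ge1$.

\begin{lemma}\label{lem:generate}
We have $E_j\cR_k\subset\cR_k$ and $E_j\cC_k\subset L^2(\cN_j)$.
\end{lemma}

\begin{proof}
The map $E_j$ preserves $\cC_k^0$. It sends $awb$ to itself or to zero. It acts on kernels by a tensor power of a projection, and $P_k(I_e(\varphi)I_{k-e}(\psi))=I_k(\varphi\otimes\psi)$, so
\[
E_jP_k(AB)=P_k(E_jA\cdot E_jB)=E_jA\cdot E_jB-\sum_{l<k}P_l(E_jA\cdot E_jB).
\]
Thus $E_j$ preserves $\cD_k$. Being self-adjoint, it also preserves $\cR_k$. The second claim follows by induction on $k$. Indeed, $E_j\cR_k\subset L^2(\cN_j)$ by definition, and so is $E_j\cD_1$. The terms on the right of the display are products and linear combinations of regular elements of $E_j\cC_l$ with $l<k$.
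\end{proof}

Primitive elements remain orthogonal to products whose coefficients are random.

\begin{lemma}\label{lem:freeze}
Let $R\in\cR_k$, and let $\omega$ denote a collection of variables independent of $G$.
\begin{itemize}
\item[(i)] Let $A^n(\omega,G)$ and $B^n(\omega,G)$ be regular sequences in the chaoses of orders $e$ and $k-e$ of $G$, where $0<e<k$. Then $\lim_\cU\bE\trn(R^nA^nB^n)=0$.
\item[(ii)] Let $k=1$, let $w$ be an increment, and let $a^n(\omega)$ and $b^n(\omega)$ be uniformly bounded. Then $\lim_\cU\bE\trn(R^na^nw^nb^n)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), put $c_n(\omega)=\bE[\trn(R^nA^nB^n)\mid\omega]$. By H\"older's inequality, $\bE|c_n|^2\le C$. Suppose that $|\bE c_n|\ge2\eta>0$ for $\cU$-most $n$. Then $\bP(|c_n|\ge\eta)\ge\delta:=\eta^2/C$ for these $n$.

Let $m_p=\sup_n(\norm{A^n}_p^p+\norm{B^n}_p^p)$. By Markov's inequality, outside an event of probability $\delta/2$,
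\[
\bE\big[\trn|A^n|^p+\trn|B^n|^p\mid\omega\big]\le2^pm_p/\delta\qquad\text{for all integers }p\ge2 .
\]
Choose $\omega_n$ that satisfies these bounds and $|c_n(\omega_n)|\ge\eta$. Then $A^n(\omega_n,\cdot)$ and $B^n(\omega_n,\cdot)$ define elements $A\in\cC_e^0$ and $B\in\cC^0_{k-e}$ with $|\tau(R\,P_k(AB))|\ge\eta$. This contradicts $R\perp\cD_k$. For (ii), choose $\omega_n$ in the same way. No moment bounds are needed there.
\end{proof}

\subsection{A pairing identity}

The next lemma says that a primitive element interacts with another chaos only through their covariance. A prime denotes evaluation at $G'$ in place of $G$.

\begin{lemma}\label{lem:pairing}
Let $R\in\cR_k$ and $Y\in\cC_l$ with $1\le l\le k$, and let $C>0$. Then
\begin{equation}\label{eq:pairing}
\bE\trn\big(\nabla R^n\,a\,\nabla Y^n\,b\big)-k\,\bE\trn\big((R^n)'\,a\,(Y^n)'\,b\big)\longrightarrow0\qquad(n\to\cU),
\end{equation}
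uniformly over functions $a,b$ of $(G,\widetilde G)$ for which $\norm{a}_\infty,\norm{b}_\infty,\norm{\nabla a}_2,\norm{\nabla b}_2\le C$. If $Y$ is an increment, both terms tend to zero uniformly.
\end{lemma}

\begin{proof}
Uniformity follows once we treat an arbitrary sequence $(a^n,b^n)$. Fix one, and let $\Delta(Y,a,b)$ be the ultralimit of \eqref{eq:pairing}. It is linear in each argument.

\medskip\noindent\textbf{Step 1: Reduction to polynomials.}
Since $a$ and $b$ are bounded, $\Delta$ is $L^2$-continuous in $Y\in\cC_l$. We may therefore assume that $Y$ is regular, and then so is $\nabla Y$. By H\"older's inequality, $\Delta$ is now continuous in $a$ for the norm $\norm{\cdot}_p$, for every $p>2$.

By \eqref{eq:poincare} and boundedness, $T_\rho a\to a$ in each such norm as $\rho\uparrow1$, uniformly in $n$. Fix $\rho<1$. Interpolating between $\norm{P_ra}_2\le C$ and $\norm{P_ra}_4\le C\,C_4^r$ shows that $\sum_r\rho^rP_ra$ converges in $L^p$, uniformly in $n$, when $p>2$ is close enough to $2$. Hence we may assume that $a$ is regular and lies in a single chaos of $G$. Now $\Delta$ is $L^p$-continuous in $b$ for every $p>2$, and we reduce $b$ in the same way.

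\medskip\noindent\textbf{Step 2: The Wick expansion.}
Regard the arguments of the kernels of $R,a,Y,b$ as legs. By Wick's formula, the first term of \eqref{eq:pairing} is a sum over pairings of legs that belong to different factors. The number of pairings does not depend on $n$. Each pairing joins at least one leg of $R$ to $Y$, because $G'$ occurs exactly in $\nabla R$ and $\nabla Y$.

Consider first the pairings that join all legs of $R$ to $Y$. They exist only if $l=k$. In that case $\bE[\nabla R\otimes\nabla Y]=k\,\bE[R\otimes Y]$, and the legs of $a$ are paired with those of $b$. So these pairings add up to the second term of \eqref{eq:pairing}. If $l<k$, that term is zero. It remains to show that every other pairing tends to zero.

Attach a fresh copy of $G$ to each pair of legs. Up to a constant, the pairing contributes
\[
\bE\trn\big(R^{\dec}a^{\dec}Y^{\dec}b^{\dec}\big),
\]
where each factor is evaluated at the copies attached to its legs. If some leg of $R$ is joined to $a$, put $A=a^{\dec}$ and $B=Y^{\dec}b^{\dec}$. Otherwise some leg of $R$ is joined to $b$, and we put $A=a^{\dec}Y^{\dec}$ and $B=b^{\dec}$. In both cases $A$ and $B$ are regular.

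Let $\omega$ consist of $\widetilde G$ and of the copies not attached to $R$. For fixed $\omega$, the matrix $A$ is a multilinear form $\varphi$ in $e$ of the $k$ copies attached to $R$. The matrix $B$ is a multilinear form $\psi$ in the other $k-e$, and $0<e<k$. The kernel of $R$ is symmetric, so
\[
\bE\trn(R^{\dec}AB)=\frac1{k!}\,\bE\trn\big(R\,I_e(\varphi)\,I_{k-e}(\psi)\big).
\]
The sequences $I_e(\varphi)$ and $I_{k-e}(\psi)$ are regular by \S\ref{sec:chaos}(b). The right side therefore tends to zero by Lemma \ref{lem:freeze}(i). This proves \eqref{eq:pairing}.

Finally, let $Y$ be an increment. The second term of \eqref{eq:pairing} vanishes if $k\ge2$. If $k=1$, it tends to zero by Lemma \ref{lem:freeze}(ii), with $G'$ in the role of $G$.
\end{proof}

\subsection{The resampling theorem}

For $R\in\cR_k$, let $\widetilde R\in L^2(\cQ)$ be the class of $R^n(\widetilde G)$. Recall that a trace-preserving embedding extends to isometries of all the $L^p$ spaces, compatibly with products.

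\begin{theorem}\label{thm:resample}
There is a trace-preserving embedding $\Lambda:\cN_J\to\cQ$ that fixes $\cB_\cU$ and $W$ and satisfies $\Lambda R=\widetilde R$ for every primitive $R$. It has the following properties.
\begin{itemize}
\item[(i)] $\mathbf F(\Lambda y)=\mathbf F(y)$ for every cost function $F$ and every self-adjoint tuple $y$ in $L^1(\cN_J)$.
\item[(ii)] $\norm{P_{>k}\Lambda y}_2\le\norm{P_{>k}y}_2$ for every $k$ and every $y\in\bigoplus_{l\ge0}\cC_l$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: Interpolation.}
We work at finite $n$ and omit $n$ from the notation. Consider a word
\[
\Phi(\vartheta)=b_0e^{\ii X_1}b_1\cdots e^{\ii X_m}b_m,\qquad 0\le\vartheta\le\pi/2,
\]
with uniformly bounded deterministic $b_i$. For $i$ in some index set $I$, let $X_i=\cos\vartheta\,R_i+\sin\vartheta\,\widetilde R_i$ with $R_i=R_i^*\in\cR_{k_i}$. For $i\notin I$, let $X_i$ be a real multiple of an increment. We claim that $\frac d{d\vartheta}\bE\trn\Phi\to0$ along $\cU$, uniformly in $\vartheta$.

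By Duhamel's formula and cyclicity of the trace,
\[
\frac d{d\vartheta}\bE\trn\Phi=\sum_{i\in I}\bE\trn\big((-\sin\vartheta\,R_i+\cos\vartheta\,\widetilde R_i)\,\Phi_i\big),
\]
where $\Phi_i$ is an integral of words in the constants and the $e^{\ii sX_l}$, $0\le s\le1$. Let $\widetilde\nabla$ be the derivative in the variable $\widetilde G$ in the direction $G'$. Applying Duhamel's formula again gives
\[
\nabla\Phi_i=\sum_l\int a\,(\nabla X_l)\,b\;d\nu_{il},\qquad
\widetilde\nabla\Phi_i=\sum_l\int a\,(\widetilde\nabla X_l)\,b\;d\nu_{il}.
\]
The same complex measures $\nu_{il}$, of bounded total variation, occur in both formulas. They are measures on the Duhamel parameters, which determine the words $a$ and $b$. The operator norms of these words, and the $L^2$ norms of their derivatives $\nabla$ and $\widetilde\nabla$, are bounded uniformly in $n$ and in all parameters.

Now integrate by parts with \eqref{eq:ibp}, in $G$ for $R_i$ and in $\widetilde G$ for $\widetilde R_i$. For $l\notin I$ we have $\widetilde\nabla X_l=0$. The remaining integrand is a multiple of $\bE\trn(\nabla R_i\,a\,\nabla w\,b)$ for an increment $w$, which tends to zero by Lemma \ref{lem:pairing}. For $l\in I$ the integrand is
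\[
\frac{\sin\vartheta\cos\vartheta}{k_i}\Big[\bE\trn\big(\widetilde\nabla\widetilde R_i\,a\,\widetilde\nabla\widetilde R_l\,b\big)-\bE\trn\big(\nabla R_i\,a\,\nabla R_l\,b\big)\Big].
\]
Apply Lemma \ref{lem:pairing}, taking for $R$ whichever of $R_i$ and $R_l$ has the higher order; this is possible by cyclicity. For the first term, exchange the roles of $G$ and $\widetilde G$. Both terms equal
\[
\max(k_i,k_l)\,\bE\trn(R_i'\,a\,R_l'\,b)+o(1),
\]
uniformly in the parameters. They cancel, and the claim follows.

Comparing $\vartheta=0$ with $\vartheta=\pi/2$, we see that replacing every $e^{\ii R}$ by $e^{\ii\widetilde R}$ preserves the trace of every word in the generators of $\cN_J$. This substitution therefore extends to a trace-preserving embedding $\Lambda$. Since $\Lambda e^{\ii sR}=e^{\ii s\widetilde R}$ for all real $s$, we have $\Lambda R=\widetilde R$.

\medskip\noindent\textbf{Step 2: Products of traces.}
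Let $y_1,\dots,y_s\in\cN_J$ and $z_i=\Lambda y_i$, with bounded representatives. For all unitaries $u_i\in\cB_\cU$,
\[
\tau(u_1y_1u_1^*\cdots u_sy_su_s^*)=\tau(u_1z_1u_1^*\cdots u_sz_su_s^*).
\]
The sequences $u_i^n$ are arbitrary. Hence the difference of the corresponding expressions at finite $n$ tends to zero uniformly over $\mathrm U(n)^s$. Integrating against Haar measure gives
\[
\lim_{n\to\cU}\bE\prod_i\trn y_i^n=\lim_{n\to\cU}\bE\prod_i\trn z_i^n .
\]
By the Stone--Weierstrass theorem on $\Sigma_{m,r}$, statement (i) holds for bounded tuples. It extends to $L^1$ by continuity.

\medskip\noindent\textbf{Step 3: Degrees.}
Let $\cK_k$ be the kernel of $P_{>k}$ in $L^2(\cQ)$. Suppose that $y\in\cK_r$ and $z\in\cK_s$ belong to $L^4(\cQ)$. Since $P_{\le r}$ is bounded on $L^4$, the element $y$ is an $L^4$ limit of regular sequences of degree at most $r$ in $G$. The same applies to $z$, so $yz\in\cK_{r+s}$.

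We show by induction that $\Lambda\cC_k\subset\cK_k$. The map $\Lambda$ fixes $\cC_0$ and $\cD_1$, and it sends $\cR_k$ into $\cK_0$. For a generator of $\cD_k$ with $k\ge2$, we have
\[
\Lambda P_k(AB)=\Lambda A\,\Lambda B-\sum_{l<k}\Lambda P_l(AB).
\]
This lies in $\cK_k$ by the induction hypothesis and the previous paragraph. It follows that $P_{>k}\Lambda y=P_{>k}\Lambda P_{>k}y$ for $y\in\bigoplus_l\cC_l$, which gives (ii).
\end{proof}

\subsection{Transfer to the free setting}

Let $x^n$ be deterministic self-adjoint tuples, bounded in operator norm, with class $x$ in $\cB_\cU$. Let $\cA_t=\mathrm W^*(\cB_\cU,S_s:s\le t)$, and let $\Delta S$ be the list of the $S_{t_j}-S_{t_{j-1}}$. Fix a finite index set $I$, with $j(i)\in\{1,\dots,J\}$ and $\gamma_i>0$ for each $i\in I$.

\begin{proposition}\label{prop:transfer}
Let $\theta$ be a coercive weight and $F$ a cost function. For $i\in I$, let $Z_i^n$ be a self-adjoint tuple that depends only on $\hW^n|_{[0,t_{j(i)}]}$, with $\sup_n\norm{Z_i^n}_\theta<\infty$. Then for every $\varepsilon>0$ there are self-adjoint tuples $Z_i$ in $L^2(\cA_{t_{j(i)}})$ such that
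\[
F(x,\Delta S,Z)+\sum_i\gamma_i\norm{Z_i}_\theta^2\le\lim_{n\to\cU}\Big(\bE F(x^n,W^n,Z^n)+\sum_i\gamma_i\norm{Z_i^n}_\theta^2\Big)+\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $v$ be the ultralimit on the right, and define $Z_i^\flat$ as in Lemma \ref{lem:flat}. That lemma gives
\[
\norm{P_{>k}Z_i^\flat}_2\le\lim_{n\to\cU}\norm{P_{>k}Z^n_i}_2\le C\theta_{k+1}^{-1/2}\longrightarrow0\qquad(k\to\infty).
\]
Each $P_kZ_i^\flat$ is a weak limit of the classes of $P_k\phi_r(Z_i^n)$, so its components lie in $E_{j(i)}\cC_k$. By Lemma \ref{lem:generate}, the components of $Z_i^\flat$ lie in $L^2(\cN_{j(i)})\cap\bigoplus_k\cC_k$.

Put $Y_i=\Lambda Z_i^\flat$. By Theorem \ref{thm:resample}(i) and Lemma \ref{lem:flat},
\[
\mathbf F(x,W,Y)=\lim_{n\to\cU}\bE F(x^n,W^n,Z^n).
\]
Let $\kappa'$ be a Lipschitz constant of $F$ for $\norm{\cdot}_2$. By Theorem \ref{thm:resample}(ii), we can choose $K$ with $\theta_K<\infty$ and $\kappa'\sum_i\norm{P_{>K}Y_i}_2<\varepsilon/2$. (If $\theta$ takes the value $\infty$, let $K$ be its last finite index.) Summation by parts and Theorem \ref{thm:resample}(ii) give
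\[
\norm{P_{\le K}Y_i}_\theta^2\le\theta_0\norm{Y_i}_2^2+\sum_{k<K}(\theta_{k+1}-\theta_k)\norm{P_{>k}Y_i}_2^2\le\lim_{n\to\cU}\norm{Z_i^n}_\theta^2 .
\]
Thus the $L^2$-continuous functional
\[
\Psi(Y)=\kappa'\sum_i\norm{P_{>K}Y_i}_2+\sum_i\gamma_i\norm{P_{\le K}Y_i}_\theta^2
\]
satisfies $\mathbf F(x,W,Y)+\Psi(Y)<v+\varepsilon/2$.

By the definition of $\Lambda$, the tuple $Y_i$ lies in the $L^2$ space of the algebra generated by $W_1,\dots,W_{j(i)}$ and by bounded sequences of functions of $\widetilde G$. So there are self-adjoint polynomials $q_i$ in $W_1,\dots,W_{j(i)}$ and in a uniformly bounded self-adjoint tuple $b^n(\widetilde G)$, such that
\[
\mathbf F\big(x,W,q(b,W)\big)+\Psi\big(q(b,W)\big)<v+\varepsilon .
\]

At finite $n$, compute the left side conditionally on $\widetilde G$. By Jensen's inequality for the square root, the mean of the conditional quantity is at most the unconditional one. Freeze $\widetilde G$ at a value where the conditional quantity is at most its mean. The frozen coefficients define a tuple $b^*$ in $\cB_\cU$, and Lemma \ref{lem:AF} yields
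\[
F\big(x,\Delta S,q(b^*,\Delta S)\big)+\Psi\big(q(b^*,\Delta S)\big)\le v+\varepsilon .
\]
Take $Z_i=P_{\le K}q_i(b^*,\Delta S)$. This changes $F$ by at most the first term of $\Psi$, and the second term of $\Psi$ equals $\sum_i\gamma_i\norm{Z_i}_\theta^2$.
\end{proof}

\section{Convergence of the value functions}\label{sec:value}

In this section the $x_0^n$ are bounded in operator norm and converge in law to $\lambda$. Constants $C$ may depend on the data and on $\theta_0$. They do not depend on $n$, on $\cB$, or on the time step.

Call $\cE(\alpha)=\int_0^T\norm{\alpha_t}_\theta^2\,dt$ the \emph{energy} of a policy. Since $L$ and $g$ are Lipschitz, the cost of $\alpha$ is at least $\cE(\alpha)-C\sqrt{\cE(\alpha)}-C$. The zero policy has cost at most $C$. Hence nearly optimal policies have energy at most $C$. The same remark applies to the free problem and to the discrete problems below.

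\subsection{Simple policies}

A free policy is \emph{simple} if there are times $0=s_0<\dots<s_m=T$ with the following properties. The policy vanishes on $[0,s_1]$. On each later interval $(s_j,s_{j+1}]$, it is constant in time and equals one of finitely many tuples of polynomials in the $S_s$, $s\le s_j$. The choice of tuple is determined by $W^0|_{[0,s_j]}$. Finally, each polynomial has a degree $K$ with $\theta_K<\infty$.

\begin{lemma}\label{lem:simple}
For every weight $\theta$, the value $V_\cB^\theta(x_0)$ is the infimum of the costs of simple policies. Suppose that a simple policy has coefficients $b$, and that bounded deterministic tuples $(x_0^n,b^n)$ converge in law to $(x_0,b)$. Then the cost of the matrix policy obtained by substituting $(b^n,\hW^n)$ for $(b,S)$ converges to the cost of the free policy.
\end{lemma}

\begin{proof}
The cost is continuous for the norm $\cE^{1/2}$. Replace a policy, on each interval of a fine uniform partition, by its average over the preceding interval, and by zero on the first interval. The result converges to the policy in this norm. Approximate each average by a finitely valued function of $W^0$.

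Each value $Z\in L^2(\cA_{s_j})^d_{\sa}$ is close in $\norm{\cdot}_\theta$ to $P_{\le K}Z$, for some $K$ with $\theta_K<\infty$. On the range of $P_{\le K}$ the norms $\norm{\cdot}_\theta$ and $\norm{\cdot}_2$ are equivalent. So $P_{\le K}Z$ is close to $P_{\le K}q$ for a self-adjoint polynomial $q$. This proves the first claim. For the second, apply Lemma \ref{lem:AF} for each $t$ and each path of $W^0$, and use dominated convergence.
\end{proof}

\subsection{Discretization}

Let $h=T/J\le1$ and $t_j=jh$. Let $\xi_j$ be the conditional expectation of $W^0_{t_j}-W^0_{t_{j-1}}$ with respect to a finite partition of its range, chosen so that the $L^2$ error is at most $h$. A \emph{discrete policy} is a family $Z_1,\dots,Z_J$ of self-adjoint $d$-tuples, where $Z_j$ is a function of $\xi_1,\dots,\xi_j$ and of $\hW^n|_{[0,t_j]}$. Its state and cost are
\begin{gather*}
\bar X_j=x_0^n+h\sum_{i\le j}Z_i+\beta_C\sum_{i\le j}\xi_i\,\mathbf 1+\beta_F\hW^n_{t_j},\\
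\bE\Big[h\sum_{j=1}^JL(\bar X_{j-1},Z_j)+g(\bar X_J)\Big]+h\sum_{j=1}^J\norm{Z_j}_\theta^2 .
\end{gather*}
Let $V^\theta_{n,h}$ be the infimum of this cost. Define $V^\theta_{\cB,h}$ in the same way, with $Z_j(\xi_1,\dots,\xi_j)\in L^2(\cA_{t_j})^d_{\sa}$.

\begin{lemma}\label{lem:discrete}
We have $V^\theta_{n,h}\le V_n^\theta(x_0^n)+C\sqrt h$ and $V^\theta_\cB(x_0)\le V^\theta_{\cB,h}+C\sqrt h$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a nearly optimal matrix policy, with state $X$. Let $\sigma_j$ be independent uniform times in $(t_{j-1},t_j]$, independent of the noises, and put $Z_j=\alpha_{\sigma_j}$. Given the noises, $h\sum_{i\le j}Z_i-\int_0^{t_j}\alpha_t\,dt$ is a sum of independent centered terms. Its squared $L^2$ norm is at most $h\int_0^T\norm{\alpha_t}_2^2\,dt$. The errors in the $\xi_i$ are also independent and centered. Therefore
\[
\norm{\bar X_j-X_t}_2\le C\sqrt h\qquad\text{whenever }|t-t_j|\le h .
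\]
Since $\bar X_{j-1}$ does not depend on $\sigma_j$,
\[
h\,\bE L(\bar X_{j-1},Z_j)=\bE\int_{t_{j-1}}^{t_j}L(\bar X_{j-1},\alpha_t)\,dt .
\]
Similarly, the mean of $h\sum_j\norm{Z_j}_\theta^2$ over the $\sigma_j$ is $\cE(\alpha)$. So the expected discrete cost is at most $\cJ_n^\theta(\alpha)+C\sqrt h$.

It remains to remove the extra randomness. The increments of $W^0$ on $[t_{j-1},t_j]$ can be realized as a function of $\xi_j$ and of an independent variable $U_j$. For $U_j$ we take one sample from each of the finitely many conditional laws. Freeze all the $\sigma_j$ and $U_j$ at values where the conditional cost is at most its mean. The result is a discrete policy, and the first inequality follows.

For the second, let $Z$ be a nearly optimal free discrete policy. Then $h\sum_j\norm{Z_j}_2^2\le C$, and so $h\norm{Z_j}_2\le C\sqrt h$. Put $\alpha_t=0$ on $[0,t_1]$, and $\alpha_t=Z_j$ on $(t_j,t_{j+1}]$ for $1\le j<J$. This is a free policy, and its energy is at most that of $Z$. Its state satisfies $\norm{X_t-\bar X_{j-1}}_2\le C\sqrt h$ on $(t_j,t_{j+1}]$, and $\norm{X_T-\bar X_J}_2\le C\sqrt h$. The running cost on $[0,t_1]$ and the omitted term $h\,\bE L(\bar X_{J-1},Z_J)$ are both $O(\sqrt h)$.
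\end{proof}

\subsection{The large-$n$ limit}

\begin{theorem}\label{thm:main}
Let $L$ and $g$ be cost functions and let $\theta$ be a coercive weight. Let the $x_0^n$ be bounded in operator norm and converge in law to $\lambda$.
\begin{itemize}
\item[(i)] For every free ultrafilter, $\lim_{n\to\cU}V_n^\theta(x_0^n)=V^\theta_{\cB_\cU}(x_0)$, where $x_0$ is the class of $(x_0^n)$.
\item[(ii)] We have $\liminf_nV_n^\theta(x_0^n)\ge V^\theta(\lambda)$. There is a choice of the $x_0^n$ for which $V_n^\theta(x_0^n)\to V^\theta(\lambda)$.
\item[(iii)] If $\lambda$ generates an amenable algebra, then $V_n^\theta(x_0^n)\to V^\theta(\lambda)$ for every choice of the $x_0^n$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The inequality $\le$ follows from Lemma \ref{lem:simple}, by representing the coefficients of a simple policy by matrices and passing to subsequences.

For the converse, view a discrete policy as a finite family indexed by $i=(j,\xi_1,\dots,\xi_j)$, where the $\xi$'s run through their values of positive probability. Its cost has the form treated in Proposition \ref{prop:transfer}, with $\gamma_i=h\,\bP(\xi_1,\dots,\xi_j)$. The function $F$ is a finite combination of $L$ and $g$ composed with affine maps. Applying the proposition to nearly optimal discrete policies gives $V^\theta_{\cB_\cU,h}\le\lim_\cU V^\theta_{n,h}$. By Lemma \ref{lem:discrete},
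\[
V^\theta_{\cB_\cU}(x_0)\le\lim_{n\to\cU}V_n^\theta(x_0^n)+C\sqrt h ,
\]
and we let $h\to0$.

(ii) The first statement follows from (i), since $\cB_\cU$ is Connes-embeddable and $\cU$ is arbitrary. For the second, take an embeddable $\cB$ and a simple policy with cost at most $V^\theta(\lambda)+1/m$. Approximate $(x_0,b)$ in law by matrices, apply Lemma \ref{lem:simple}, and diagonalize over $m$.

(iii) Take an embeddable $\cB$, a tuple $y$ in $\cB$ with law $\lambda$, and a simple policy with coefficients $b$. Embed $\mathrm W^*(y,b)$ in $\cB_\cU$. Any two embeddings of a finitely generated amenable algebra in $\cB_\cU$ are unitarily conjugate. This is the standard consequence of Connes's theorem \cite{Con}; see also \cite{Jun}. We may therefore assume that $y$ is mapped to $x_0$. Hence $V^\theta_{\cB_\cU}(x_0)=V^\theta(\lambda)$ for every $\cU$, and (i) applies.
\end{proof}

We now return to the quadratic cost. A sequence of policies $\alpha^n$ with bounded energy is \emph{noise-stable} if $\int_0^T\norm{\alpha^n_t-T_\rho\alpha^n_t}_2^2\,dt\to0$ as $\rho\uparrow1$, uniformly in $n$. For any sequence with bounded energy, define its \emph{escaping mass} $\mu\ge0$ by
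\[
\mu^2=\lim_{K\to\infty}\lim_{n\to\cU}\int_0^T\norm{P_{>K}\alpha^n_t}_2^2\,dt .
\]
Noise stability implies $\mu=0$, because $(1-\rho^{K+1})\norm{P_{>K}Z}_2\le\norm{Z-T_\rho Z}_2$.

\begin{theorem}\label{thm:stable}
Let $c>0$, and let $L$, $g$ and $x_0^n$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] Every sequence of policies with bounded energy satisfies
\[
\lim_{n\to\cU}\cJ_n^c(\alpha^n)\ge V^c_{\cB_\cU}(x_0)-C\mu .
\]
\item[(ii)] For every $\varepsilon>0$ there are policies of bounded degree and bounded energy such that $\lim_\cU\cJ_n^c(\alpha^n)\le V^c_{\cB_\cU}(x_0)+\varepsilon$.
\item[(iii)] If $x_0^n=0$, then $V^c_{\cB_\cU}(0)=V^c_\bC(0)$ for every $\cU$, and the bound in \textup{(ii)} can be achieved along the full sequence.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\theta_k=c$ for $k\le K$ and $\theta_k=\infty$ for $k>K$. Then $P_{\le K}\alpha^n$ is a policy, and
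\[
V_n^\theta(x_0^n)\le\cJ_n^\theta(P_{\le K}\alpha^n)\le\cJ_n^c(\alpha^n)+C\Big(\int_0^T\norm{P_{>K}\alpha_t^n}_2^2\,dt\Big)^{1/2}.
\]
By Theorem \ref{thm:main}(i), the left side tends to $V^\theta_{\cB_\cU}(x_0)$, which is at least $V^c_{\cB_\cU}(x_0)$. Now let $K\to\infty$.

(ii) This follows from Lemma \ref{lem:simple}.

(iii) Clearly $V^c_{\cB_\cU}(0)\le V^c_\bC(0)$. Conversely, fix a simple policy with coefficients $b$ in $\cB_\cU$. By freeness, its cost depends continuously on the law of $b$, as long as the operator norms stay bounded. We may therefore take $b$ in a matrix algebra. That algebra embeds in the $\mathrm{II}_1$ factor generated by two free standard semicircular elements $s,s'$. By Kaplansky's theorem, we may further assume that $b$ is a polynomial in $s$ and $s'$.

For small $\delta<s_1$, take
\[
s=(2/\delta)^{1/2}S^1_{\delta/2},\qquad s'=(2/\delta)^{1/2}(S^1_\delta-S^1_{\delta/2}),
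\]
and replace each $S_t$ in the policy by $S_{t\vee\delta}-S_\delta$. The new policy is adapted to $S$ alone. The process $S_{t\vee\delta}-S_\delta$ is free from $(s,s')$ and is within $C\sqrt\delta$ of $S_t$. So the new cost tends to the old one as $\delta\to0$. Finally, simple policies over $\bC$ have no coefficients to approximate, so Lemma \ref{lem:simple} applies to them along the full sequence.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Many agents with private signals}

Fix $0<\rho<1$ and $c>0$. For $i=1,\dots,N$, agent $i$ observes the common noise $W^0$ and the signal
\[
Y^i=\rho\,\hW^n+\sqrt{1-\rho^2}\,\hW^{n,(i)},
\]
where the $\hW^{n,(i)}$ are independent copies of $\hW^n$. The agent uses an arbitrary progressively measurable policy $\alpha^i=A^i(W^0,Y^i)$. The state \eqref{eq:state} is driven by $\bar\alpha=\frac1N\sum_i\alpha^i$. Let $V_{n,N}^\rho(x_0^n)$ be the infimum of
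\[
\bE\Big[\int_0^TL(X_t,\bar\alpha_t)\,dt+g(X_T)\Big]+\frac cN\sum_{i=1}^N\int_0^T\norm{\alpha_t^i}_2^2\,dt .
\]

\begin{corollary}\label{cor:agents}
Put $\theta_k=c\rho^{-2k}$. Then $|V^\rho_{n,N}(x_0^n)-V_n^\theta(x_0^n)|\le CN^{-1/2}$ uniformly in $n$. In particular, if $\lambda$ generates an amenable algebra, then
\[
\lim_{n,N\to\infty}V^\rho_{n,N}(x_0^n)=V^\theta(\lambda)
\]
at any relative speed of $n$ and $N$. As $\rho\uparrow1$, this limit decreases to $V^c(\lambda)$.
\end{corollary}

\begin{proof}
Each $Y^i$ has the distribution of $\hW^n$, so we may regard $A^i$ as a policy. Put $\bar A=\frac1N\sum_iA^i$ and $a=T_\rho\bar A$. Let $\cE=\frac1N\sum_i\int_0^T\norm{A_t^i}_2^2\,dt$, which is at most $C$ for nearly optimal choices.

Given $(W^0,\hW^n)$, the $\alpha_t^i$ are independent, with means $T_\rho A_t^i$. Hence
\[
\int_0^T\norm{\bar\alpha_t-a_t}_2^2\,dt\le\frac{\cE}N,\qquad\int_0^T\norm{a_t}_\theta^2\,dt=c\int_0^T\norm{\bar A_t}_2^2\,dt\le c\,\cE .
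\]
This gives $V_n^\theta\le V^\rho_{n,N}+CN^{-1/2}$. Conversely, given a nearly optimal $a$, let every agent use $A^i=\sum_k\rho^{-k}P_ka$. Then the second inequality is an equality, and $V^\rho_{n,N}\le V_n^\theta+CN^{-1/2}$.

Theorem \ref{thm:main}(iii) now gives the limit. The last claim follows from Lemma \ref{lem:simple}, because simple policies have bounded degree.
\end{proof}

\subsection{The Laplace principle}

Take $T=\beta_F=1$, $\beta_C=0$, $L=0$, $c=\frac12$ and $x_0^n=0$. For bounded $g$, the Bou\'e--Dupuis formula \cite{BD} reads
\[
V_n^{1/2}(0)=-\frac1{n^2}\log\bE\exp\big(-n^2g(\hW^n_1)\big).
\]
By Theorem \ref{thm:stable}, the best limiting cost of noise-stable drifts in this formula is
\[
V^{1/2}_\bC(0)=\inf\Big\{g\Big(S_1+\int_0^1\alpha_t\,dt\Big)+\frac12\int_0^1\norm{\alpha_t}_2^2\,dt:\ \alpha_t\in L^2(\mathrm W^*(S_s:s\le t))^d_{\sa}\Big\}.
\]
This is the variational problem over the Brownian filtration suggested in \cite{Jek1}. We obtain a dichotomy. Either the free energy converges to this value, or it falls below it by some $\delta>0$ along an ultrafilter. In the second case, every asymptotically optimal sequence of drifts has escaping mass at least $\delta/C$.

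\subsection{Low-degree optimization}

The same conclusion holds for static problems. Let $\Gamma^n$ be a $d$-tuple of independent GUE matrices. Let $(S,S')$ be a free semicircular family, where $S$ has $d$ components and $S'$ has two.

\begin{corollary}
Let $F$ be a cost function in $d+m$ variables. Let $Z^n$ be self-adjoint $m$-tuples whose entries are polynomials of degree at most $K$ in the entries of $\Gamma^n$, with $\sup_n\norm{Z^n}_2<\infty$. Then
\[
\liminf_{n\to\infty}\bE F(\Gamma^n,Z^n)\ge\inf_qF\big(S,q(S,S')\big),
\]
where $q$ runs over $m$-tuples of self-adjoint non-commutative polynomials. Every value $F(S,q(S,S'))$ is the limit for some such sequence, with a suitable $K$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:transfer} with $J=T=1$, and with the weight equal to $\varepsilon$ for $k\le K$ and to $\infty$ for $k>K$. Approximate the resulting $Z$ by a polynomial. Then replace its coefficients by polynomials in $S'$, as in the proof of Theorem \ref{thm:stable}(iii). For the last statement, substitute deterministic matrix approximations for $S'$ and use Lemma \ref{lem:AF}.
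\end{proof}

\subsection{Lipschitz feedback and convex costs}

Suppose that $\alpha_t^n=A^n_t(X_t)$, where the maps $A_t^n$ are uniformly Lipschitz for the normalized Hilbert--Schmidt norm and $\norm{A^n_t(0)}_2\le C$. No unitary equivariance is required. Replacing $\hW^n$ by $\rho\hW^n+\sqrt{1-\rho^2}\,G'$ moves $X_t$ by $O(\sqrt{1-\rho})$ in $L^2$, by Gr\"onwall's inequality. So these policies are noise-stable, and Theorem \ref{thm:stable}(i) applies to them with $\mu=0$.

Suppose instead that $L$ and $g$ are convex, and let $\alpha$ be any policy. Run it on the noise $\rho\hW^n+\sqrt{1-\rho^2}\,G'$ and condition on $(W^0,\hW^n)$. Jensen's inequality gives
\[
\cJ_n^c(T_\rho\alpha)\le\cJ_n^c(\alpha)+C(1-\rho).
\]
For fixed $\rho<1$, the policies $T_\rho\alpha^n$ have no escaping mass. Theorem \ref{thm:stable} therefore shows that the unrestricted values satisfy $\lim_\cU V_n^c(x_0^n)=V^c_{\cB_\cU}(x_0)$. This is consistent with the convergence theorem of \cite{GJNP2}, and it shows that convexity can be viewed as one way to guarantee stability.

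\appendix

\section{Chaos projections on $L^p$}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:Lp}]
Let $U_z=\sum_ke^{-kz}P_k$. It is a contraction on $L^2(\Omega;M_n(\bC))$ when $\operatorname{Re}z\ge0$. For real $z\ge0$ it is an average of substitutions, so it is a contraction on $L^\infty(\Omega;M_n(\bC))$.

Fix $t>0$ and $|\varphi|\le\pi/4$. Apply Stein's interpolation theorem, in the scale of non-commutative $L^p$ spaces, to the analytic family $\zeta\mapsto U_{t\exp(\ii\varphi\zeta)}$ on the strip $0\le\operatorname{Re}\zeta\le1$. It shows that $U_z$ is a contraction on $L^p$ whenever $|\arg z|\le\pi/(2p)$.

Choose $x_p>0$ so large that this sector contains $x_p+\ii y$ for all $|y|\le\pi$. Then
\[
P_k=\frac1{2\pi}\int_{-\pi}^\pi e^{k(x_p+\ii y)}\,U_{x_p+\ii y}\,dy ,
\]
and the lemma holds with $C_p=e^{x_p}$.
\end{proof}

\end{document}
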